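\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\OO}{{\cal O}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\begin{center}
\Large\bf Birational rigidity of arbitrary smooth varieties\\
with a pencil of Fano double covers
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $V/\PP^1$ be a smooth variety with a pencil of Fano double
hypersurfaces of index 1 and dimension at least 7, belonging to any
of the families constructed by Pukhlikov. We show that $V$ has only
one structure of a Mori fiber space if and only if it satisfies the
$K$-condition, and we determine when this happens. In that case $V$
is birationally superrigid and $\Bir V=\Aut V$. No condition of
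general position is imposed on the fibers or on their singularities.
\end{abstract}

\noindent CONTENTS

\noindent Introduction\\
1. Multiplicities of cycles on a fiber\\
2. Multiplier ideals and colengths\\
3. Estimating the maximal singularities\\
4. Proof of birational rigidity\\
References

\section*{Introduction}

In [12] Pukhlikov proved birational rigidity for several families of
pencils of Fano double hypersurfaces that violate the
$K^2$-condition. His theorem assumes that every fiber is {\it
regular}: the singular points are non-degenerate double points, and
the Taylor expansions of the equations at every point are in general
position. In this paper we remove the regularity assumption for
fibers of dimension at least 7, and obtain a criterion of rigidity
that covers all the families at once. The ground field is $\CC$.

\subsection{The varieties under consideration}

Fix integers $m\geq1$, $l\geq2$ with $m+l=M+1$. {\it Throughout the
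paper $M\geq7$.} Let $X=\PP(\bigoplus_{i=0}^{M+1}\OO_{\PP^1}(a_i))$,
where $0=a_0\leq\dots\leq a_{M+1}$, with the tautological class
$L_X$ and the class of a fiber $R$. Take divisors
$$
Q\sim mL_X+a_QR,\qquad W\sim2lL_X+2a_WR,\qquad a_Q,a_W\geq0,
$$
and let $\sigma\colon V\to Q$ be the double cover branched over
$Q\cap W$. Our only assumption is that $V$ is smooth, that is, $Q$
and $Q\cap W$ are smooth. For $m=1$ (double spaces) we take $a_Q=0$
and $Q=\{x_0=0\}$, where $x_i$ is the fiber coordinate corresponding
to $\OO(a_i)$.

Let $\pi\colon V\to\PP^1$ be the projection, $F$ or $F_t$ its fiber
and $L$ the pull back of $L_X$. Set $a_X=\sum a_i$ and
$\kappa=a_X+a_Q+a_W$. Then
$$
\mathop{\rm Pic}V={\mathbb Z}L\oplus{\mathbb Z}F,\qquad
-K_V=L+(2-\kappa)F.
$$
As in [12], the {\it type} of $V$ is
$((a_1,\dots,a_{M+1}),(a_Q,a_W))$, where the zeros among the $a_i$
are omitted and $(0)$ means that all of them vanish.

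The {\it $K$-condition} says that $-K_V$ is not in the interior of
the movable cone. Equivalently, $b\geq0$ for each movable system
$\Sigma\subset|-nK_V+bF|$. The threshold $c(\Sigma)$ is the supremum
of those $c$ for which $\Sigma+cK_V$ is pseudo-effective, and
$c_{\rm virt}(\Sigma)$ is the infimum of the thresholds of the
strict transforms of $\Sigma$ on the models dominating $V$. The
variety $V$ is {\it birationally superrigid} if
$c_{\rm virt}(\Sigma)=c(\Sigma)$ for all movable $\Sigma$. A
birational map of $V$ onto a fiber space is {\it fiber-wise} if it
takes a general fiber of $\pi$ onto a fiber.

\subsection{Formulation of the main result}

{\bf Theorem 1.} {\it Let $V$ be any smooth variety of Sec. 0.1.

{\rm(i)} The variety $V$ satisfies the $K$-condition if and only if
each birational map of $V$ onto a Mori fiber space is fiber-wise.

{\rm(ii)} If the $K$-condition holds, then $V$ is birationally
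superrigid and $\pi$ is its only non-trivial structure of a
rationally connected fibration. Each birational map of $V$ onto a
variety of Sec. 0.1 is an isomorphism, and $\Bir V=\Aut V$ is a
finite group.

{\rm(iii)} The $K$-condition fails for all varieties of the six types
$$
\begin{array}{lll}
((0),(0,0)),&((0),(1,0)),&((0),(0,1)),\\
((1),(0,0)),&((1),(1,0)),&((1,1),(0,0)).
\end{array}
$$
It holds for all varieties of every other type, except for the type
$((0),(2,0))$.

{\rm(iv)} Let $V$ be of the type $((0),(2,0))$ and violate the
$K$-condition. Then $V$ is birationally superrigid and has exactly
two non-trivial structures of a rationally connected fibration,
exchanged by a birational involution. The group $\Aut V$ is finite
and has index 2 in $\Bir V$.}

\medskip
In particular, the varieties in (ii) and (iv) are non-rational. Part
(ii) applies to all smooth members of the families $2$--$8$ and
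$1^*$--$5^*$ of [12, Theorem 1]. Parts (ii) and (iv) together cover
all smooth members of the family 1. Of course, for a special $V$ the
group $\Aut V$ may be larger than ${\mathbb Z}/2{\mathbb Z}$. The
proof also gives the following two facts.

\medskip
{\bf Theorem 2.} {\it If $\kappa\geq2$, then
$c_{\rm virt}(\Sigma)=c(\Sigma)=n$ for each movable system
$\Sigma\subset|-nK_V+bF|$ with $b\geq0$.}

\medskip
{\bf Corollary 0.1.} {\it Every smooth Fano double hypersurface of
index 1 with $l\geq2$ and $M\geq7$ is birationally superrigid.}

\medskip
We do not settle the dimensions $M\leq6$, where the count of
monomials in \S3 is insufficient. In the range $3\leq m\leq M-1$ of
[11,12] this leaves six pairs $(m,l)$ for which the regularity
assumption is not removed.

\subsection{The structure of the paper}

In \S1 we prove that a cycle of codimension $k\leq2$ on a fiber has
small multiplicity outside a set of dimension $k$. In \S2 we prepare
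lower and upper bounds for colengths of ideals. In \S3 these are
combined to bound a maximal singularity in terms of the vertical
part of the self-intersection of the linear system. This is the main
step, and it uses no twistedness over the base. The theorems are
deduced in \S4.

\subsection{Historical remarks}

Pencils of double hypersurfaces were studied by Pukhlikov under the
$K^2$-condition in [11] and without it in [12,13]. The non-rigid
types are listed and discussed in [13]. The later results on double
hypersurfaces [5,14] and on fiber spaces over a base of higher
dimension (see [15]) also require conditions of general position.
The $K$-condition was proposed as a criterion of rigidity by
Grinenko [7], for del Pezzo fibrations.

In the absolute case Zhuang [17] proved superrigidity of all smooth
complete intersections of index 1 and large dimension (at least 12
in codimension two). We use his idea of applying Nadel vanishing to
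the doubled boundary on a linear section and comparing the result
with a count of monomials, which goes back to [4]. Over a curve two
more difficulties appear. The doubled boundary is not log canonical
along divisors of a fiber, and the fiber may be very singular at the
centre of the maximal singularity.

The bound in \S1 is of the kind found by Pukhlikov [10] for
hypersurfaces and extended by Cheltsov and by Suzuki, see
[16, Proposition 2.1]. For a cycle of codimension two on an
intersection of two hypersurfaces, that result applies along
subvarieties of dimension 4 avoiding the singular points. We need,
and prove, the bound along all subvarieties of dimension 3. Lemma
3.2 is a variant of the inequalities of Pukhlikov and Corti [3,12].
A predecessor of Proposition 4.2, for fibrations into hypersurfaces,
is in [2]. Most of the computations in Sec. 4.3 follow [12,13].

\section{Multiplicities of cycles on a fiber}

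In this section $F$ is an arbitrary fiber of $\pi$. Degrees are
taken with respect to $L$, so that $\deg F=2m$.

\subsection{Singularities of the fiber and the principal claim}

The fiber is given in $\PP(1^{M+2},l)$ by equations $f=0$, $w^2=g$.
Set $G=\{f=0\}\subset\PP^{M+1}$. Since $Q$ and $Q\cap W$ are smooth,
the Jacobian matrices of $f$ on $G$ and of $(f,g)$ on $G\cap W$,
taken along the fiber, have corank at most 1. On the locus where
such a matrix degenerates, its cokernel is a line bundle. It is
ample, being a quotient of $\OO(m)$ or of $\OO(m)\oplus\OO(2l)$. It
is also trivialized by the derivatives of the equations along the
base. Hence this locus is finite. So $G$ and $F$ have isolated
singularities, and are normal and irreducible.

A hypersurface of degree $m\geq2$ in $\PP^{M+1}$ containing a linear
$\PP^{M-2}$ is singular in dimension at least $M-5$. Therefore
\begin{equation}\label{lin}
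\mbox{for $m\geq2$ the hypersurface $G$ contains no linear $\PP^{M-2}$.}
\end{equation}

{\bf Proposition 1.1.} {\it Let $Z$ be an effective cycle of
codimension $k\in\{1,2\}$ on $F$, and $d=\deg Z/\deg F$. Then
$\mult_yZ\leq d$ for all $y$ outside a closed set of dimension at
most $k$.}

\medskip
To begin the proof, substitute $w=\xi^l$. We obtain a finite flat
cover
$$
F^*=\{f=0,\ \xi^{2l}=g\}\subset\PP=\PP^{M+2}
$$
of $F$. Pulling back preserves $d$. It does not decrease
multiplicities, because locally the pull back of $Z$ is the
intersection of $Z\times{\mathbb A}^1$ with the divisor $w=\xi^l$.
So it is enough to show that $\mult_SZ\leq d$ for irreducible
subvarieties $S\subset Z\subset F^*$, where $\dim S=k+1$,
$\dim Z=r=M-k$ and $d=\deg Z/\deg F^*$.

The complete intersection $F^*$ has finitely many singular points,
and its Jacobian matrix is non-zero at each of them. Let
$d_1\leq d_2$ be the numbers $m,2l$. By Bertini's theorem a general
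hypersurface $U_0\supset F^*$ of degree $d_2$ is smooth. On $U_0$
the variety $F^*$ is cut out by an equation of degree $d_1$.

\subsection{Counting secant lines}

Let $\Gamma$ be the blow up of $S\times Z$ along its intersection
with the diagonal, and $p\colon E\to S$ the exceptional divisor. Let
$\alpha,H_Z$ be the hyperplane classes of $S,Z$, and $\eta=H_Z-E$.
The lines joining points of $S$ to points of $Z$ define a rank 2
subbundle ${\cal U}$ of the trivial bundle on $\Gamma$, with
$c({\cal U})=(1-\alpha)(1-\eta)$. The quotient bundle is globally
generated, and its Chern classes are
$h_i=\sum_{j=0}^i\alpha^j\eta^{i-j}$. Thus the numbers
$$
v_j=(\alpha^{k+1-j}h_{r-1+j}E),\quad 0\leq j\leq k+1,\qquad
v_{k+2}=(h_{r+k+1})
$$
are non-negative. (They are the degrees occurring in the
St\"uckrad--Vogel intersection algorithm.) Set $v(z)=\sum v_jz^j$.
Since $H_Z=\alpha$ on $E$, we have $Eh_{i-1}=H_Z^i-\eta^i$. Summing
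up, and using $\alpha^{k+2}=H_Z^{r+1}=0$, we get
\begin{equation}\label{sum1}
v(1)=\deg S\deg Z=d_1d_2\,d\deg S.
\end{equation}

Let $U$ be $\PP$, $U_0$ or the smooth part of $F^*$. Over $S\cap U$
the line bundle $\OO_E(-\eta)$ is a subbundle of $p^*T_U(-1)$. Let
${\cal Q}_U$ be the quotient, and set
$$
e_U(z)=\sum_jz^j\deg p_*\bigl(c_{r-1+j}({\cal Q}_U)\cap[E]\bigr).
$$
The $j$-th class has codimension $j$ in $S$. In the first two cases
$0\leq j\leq k+1$. In the third case $0\leq j\leq k$, since
${\cal Q}_U$ has rank $r-1+k$. The classes then have positive
dimension, so their degrees are well defined although finitely many
points of $S$ have been removed. In that case we write
$e_U(z)=e(z)=\sum e_jz^j$. Note that $e_0=\mult_SZ\cdot\deg S$.

The Euler sequence and the normal bundle sequences give
$c({\cal Q}_\PP)=\sum h_i$ and
\begin{equation}\label{cong}
\begin{array}{rcll}
v(z)&\equiv&(1+(d_2-1)z)\,e_{U_0}(z)&\bmod z^{k+2},\\
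e_{U_0}(z)&\equiv&(1+(d_1-1)z)\,e(z)&\bmod z^{k+1}.
\end{array}
\end{equation}
By [6, Proposition 6.1], the intersection product of $S$ and $Z$ on
$U$ is $p_*(c_{\rm top}({\cal Q}_U(1))\cap[E])$. For $U\neq\PP$ its
degree is therefore $e_U(1)$. We compute it by the Lefschetz
theorem. On $U_0$ this is possible since $M+1>2(k+1)$. For $F^*$ we
first pass to a general hyperplane section, which is smooth of
dimension $M-1>2k$. The result is
\begin{equation}\label{sum2}
e_{U_0}(1)=d_1\,d\deg S,\qquad e(1)=d\deg S.
\end{equation}
In each line of (\ref{cong}) the two sides can differ in one
coefficient only. By (\ref{sum1}) and (\ref{sum2}) they agree at
$z=1$. So they are equal, and
\begin{equation}\label{fact}
v(z)=(1+\beta z)(1+\beta'z)\,e(z),\qquad
\beta=2l-1\geq3,\quad\beta'=m-1.
\end{equation}

\subsection{Proof of Proposition 1.1}

By (\ref{sum2}) we have to show that $e_1+\dots+e_k\geq0$. For $k=1$
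this follows from $v_3=\beta\beta'e_1$ if $m\geq2$, and from
$v_2=\beta e_1$ if $m=1$. For $k=2$ the identity (\ref{fact}) gives
$$
\begin{array}{rcll}
\beta(e_1+e_2)&=&v_2+(1-1/\beta)v_3&\mbox{if }m=1,\\
\beta\beta'(e_1+e_2)&=&v_3+(1-1/\beta-1/\beta')v_4&\mbox{if }m\geq2.
\end{array}
$$
This settles all cases except for $m=2$.

Let $m=2$, so that $\beta\geq11$, and suppose that $e_1+e_2<0$. Then
$v_3<v_4/\beta$. For $1\leq i\leq4$ the numbers
$$
b_i=v_i+\dots+v_4=(\alpha^{4-i}h_{r-1+i})
$$
are positive. They are consecutive mixed intersection numbers of two
nef classes on the irreducible family of lines
$\PP({\cal U})\to\Gamma$, namely $\alpha$ and the pull back of a
hyperplane of $\PP$. The Khovanskii--Teissier inequalities
[9, Sec. 1.6] give $b_1/b_2\leq b_2/b_3\leq b_3/b_4<1+1/\beta$, so
that $b_1<2v_4$. But $v(-1)=0$ by (\ref{fact}). Hence
$v_1+v_3\geq v_4$ and $b_1\geq2v_4$, a contradiction. Q.E.D.

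\section{Multiplier ideals and colengths}

Here we obtain the two opposite estimates that will be compared in
\S3.

\subsection{Standard facts}

A boundary may include linear systems and ideals. We write $J(Y,\Delta)$
for the multiplier ideal, and lc for log canonical. We use the
following facts, see [9, Chapter 9].

Let $Y$ be smooth, $D\subset Y$ a smooth divisor and $\Delta$ an
effective boundary not containing $D$. Then
$J(D,\Delta|_D)\subset J(Y,\Delta)\OO_D$ (restriction). If
$(D,\Delta|_D)$ is lc at a point, then so is $(Y,D+\Delta)$
(inversion of adjunction). If $\mult_y\Delta\leq1$, then
$(Y,\Delta)$ is canonical at $y$.

Let $Y$ be normal and Gorenstein, $T$ a smooth analytic germ with a
coordinate $s$, and $\psi\colon T\to Y$ a map which is a submersion
at a general point. Write $\ord$ for the order of a pull back along
$\{s=0\}$. Let $A(\psi)$ be the order of the pull back of a
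generator of $\omega_Y$, considered as a form with logarithmic poles
along $\{s=0\}$. Then
\begin{equation}\label{disc}
\begin{array}{l}
\ord h+A(\psi)>\ord\Delta\quad\mbox{for }h\in J(Y,\Delta),\\
A(\psi)\geq\ord\Delta\quad\mbox{if $(Y,\Delta)$ is lc.}
\end{array}
\end{equation}
Indeed, $\psi$ lifts to a log resolution at a general point of
$\{s=0\}$, and logarithmic forms pull back to logarithmic forms.

Finally, if $R'\subset R$ are finite-dimensional algebras and
$s\in R'$, then
\begin{equation}\label{sub}
\dim R'/sR'\leq\dim R/sR,
\end{equation}
because these are the dimensions of the kernels of multiplication by
$s$.

\subsection{The lower bound}

Let $C_k=\frac1{k+1}\binom{2k}k$ be the Catalan numbers:
$C_4=14$, $C_5=42$, $C_6=132$, $C_7=429$.

\medskip
{\bf Lemma 2.1.} {\it Let $\mathfrak q$ be an ideal of finite
colength in $\CC\{y_1,\dots,y_k\}$ and $\mathfrak m$ the maximal
ideal.

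{\rm(i)} If $(\CC^k,\mathfrak q)$ is not lc, then the colength is at
least $C_{k+1}$.

{\rm(ii)} If $(\CC^k,\mathfrak m\mathfrak q)$ is not lc, then the
colength of $\mathfrak q$ is at least $C_{k+1}-C_k$. For $k=5$ it is
at least $93$.}

{\bf Proof.} Passing to an initial ideal preserves the colength and
the hypotheses, by semicontinuity of the log canonical threshold
[4]. So let $\mathfrak q$ be monomial. By Howald's theorem [8], after
renumbering the variables there are weights
$0\leq w_1\leq\dots\leq w_k$ such that every monomial in
$\mathfrak q$ has weight greater than $w_1+\dots+w_k$ in case (i),
and greater than $w_2+\dots+w_k$ in case (ii).

Consider the monomials whose degree in the last $i$ variables is at
most $i$, for every $i$. They correspond to the non-decreasing
sequences of integers $0\leq n_i\leq i$. So there are $C_{k+1}$ of
them, and $C_k$ have degree $k$. Their weights are at most
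$w_1+\dots+w_k$. Those of degree less than $k$ have weight at most
$w_2+\dots+w_k$. This proves both general bounds.

For $k=5$ we have found 90 monomials in case (ii). If
$w_3+w_4\leq w_2+w_5$, add $y_3^2y_4^2$, $y_3^3y_4$, $y_3^4$.
Otherwise add $y_5^2$, $y_2y_5^2$, $y_2^2y_5^2$. Q.E.D.

\subsection{The upper bound}

{\bf Lemma 2.2.} {\it Let $Y\to U$ be a flat projective morphism of a
normal Gorenstein variety onto a smooth curve, and $s$ a parameter
at a point $0\in U$. Let $\Delta$ be an effective boundary and
${\cal L}$ a line bundle such that ${\cal L}-K_Y-\Delta$ is
relatively ample. Let $N$ be the rank of the direct image of
${\cal L}$. Assume that $s^\mu\in J=J(Y,\Delta)$ at all but finitely
many points of the fiber $Y_0$. Then the ideal $(J:s^\mu)+(s)$ has
colength at most $N$.}

{\bf Proof.} Consider the subsheaf
${\cal N}=s^\mu(\OO_Y/J)\cong\OO_Y/(J:s^\mu)$ of $\OO_Y/J$.
Shrinking $U$, we may assume that $U$ is affine and the support of
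${\cal N}$ is finite over $U$. By the relative Nadel vanishing
theorem, $H^1(Y,J\otimes{\cal L})=0$. So, after localization at $0$,
the module $H^0({\cal L}/J{\cal L})$ is generated by $N$ elements.
Since $\OO_{U,0}$ is a discrete valuation ring, its submodule
$H^0({\cal N}\otimes{\cal L})$ is generated by $N$ elements, too.
Hence ${\cal N}/s{\cal N}$ has length at most $N$. Q.E.D.

\section{Estimating the maximal singularities}

In this section $V$ is of arbitrary type and
$\Sigma\subset|-nK_V+bF|$ is a movable system, with $n\geq1$ and any
$b\in{\mathbb Z}$.

\subsection{The notations and the principal claim}

For general $D_1,D_2\in\Sigma$ write
$$
Z=(D_1\circ D_2)=Z^h+\sum_tZ^v_t,\qquad
\gamma_t=\frac{\deg Z^v_t}{2mn^2},
$$
where $Z^h$ is horizontal and $Z^v_t$ is supported in $F_t$. Note
that $\deg(Z^h\circ F_t)=2mn^2$. For an exceptional divisor $E$ over
$V$, let $\nu_E$ be its valuation and $a(E)$ its discrepancy.

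\medskip
{\bf Proposition 3.1.} (i) {\it If the centre of $E$ covers the
base, then $\nu_E(\Sigma)\leq na(E)$.}

(ii) {\it If the centre of $E$ lies in $F_t$, then}
$$
\frac1n\nu_E(\Sigma)\leq
a(E)+\max\Bigl(0,\frac{\gamma_t}2-1\Bigr)\nu_E(F_t).
$$

When a fiber $F=\{t=0\}$ is fixed, we omit the index $t$. For a
divisor $E$ with the centre $B\subset F$ we set
$$
q=\nu_E(\Sigma)/n,\qquad A=a(E)+1,\qquad\tau=\nu_E(F).
$$

{\bf Lemma 3.1.} {\it Assume that $\dim B\leq1$ and
\begin{equation}\label{hyp}
2q-\gamma\tau>2(A-\tau-1).
\end{equation}
Then $B$ is a singular point of $F$ and $q\leq A-1$.}

\medskip
{\bf Proof of Proposition 3.1,} assuming the lemma. A divisor $E$
violating (i) or (ii) satisfies $\nu_E(\Sigma)>na(E)$. So
$\mult_B\Sigma>n$ along its centre $B$. By Proposition 1.1, applied
to $D_1|_F$, the set $B$ meets each fiber in dimension at most 1. Now
(ii) follows directly from the lemma.

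For (i), take a smooth model containing $E$ and a general fiber $F$.
This fiber is smooth and has $\gamma=0$. Blow up a component of the
intersection of $E$ with the inverse image of $F$. The new divisor
has $\tau=1$, $A=a(E)+2$ and $q>a(E)$. It satisfies (\ref{hyp}),
contrary to the lemma. Q.E.D.

\medskip
The rest of this section is the proof of Lemma 3.1.

\subsection{Log canonicity outside a small set}

We will use the base change $V'\to V$ given near $F$ by $t=s^\tau$.
The central fiber of $V'$ is again $F$, and $K_{V'}+F$ is the pull
back of $K_V+F$.

\medskip
{\bf Lemma 3.2.} (i) {\it The pair $(V,F+\frac1n\Sigma)$ is lc at
the points of $F$ outside a closed set of dimension at most 1.}

(ii) {\it The pair $(V,(1-\gamma)F+\frac2n\Sigma)$, where the first
coefficient may be negative, is lc at the points of $F$ outside a
closed set of dimension at most 2. The same is true for its crepant
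pull back $(V',(1-\gamma\tau)F+\frac2n\Sigma)$.}

{\bf Proof.} Part (i) follows from Proposition 1.1 for $D_1|_F$ and
inversion of adjunction. For (ii), by the same proposition it is
enough to consider a smooth point $y\in F$ with
$$
\mult_y(Z^h\circ F)\leq n^2,\qquad\mult_yZ^v\leq\gamma n^2.
$$
If the pair is not lc at $y$, then some divisor $E$ with the centre
$y$ satisfies $2q>A-\tau+\gamma\tau$. Make the base change of degree
$\tau=\nu_E(F)$. The new variety is smooth at $y$. The cycle
$(Z^h\circ F)$ is unchanged and $Z^v$ is multiplied by $\tau$. The
valuation extends to a divisorial one with $\nu(s)=1$ and
discrepancy $A-\tau$. So we may assume that $\tau=1$ and
$2q>a(E)+\gamma$.

Resolve $E$ by $K$ blow ups of its successive centres, of which
$K_0$ have codimension at least 3. Since $\nu_E(F)=1$, the graph of
the resolution is a chain, and only the first centre lies on the
strict transform of $F$. Thus $a(E)\geq K+K_0$ and $nq=\sum\nu_i$,
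where $\nu_i$ are the multiplicities of $\Sigma$ along the centres.
The inequality of counting multiplicities [12, Proposition 1.4] in
this case gives
$$
K_0\mult_yZ^h+\mult_yZ^v\geq\sum\nu_i^2\geq n^2q^2/K.
$$
Therefore $4K(K_0+\gamma)\geq4q^2>(K+K_0+\gamma)^2$, which is
impossible. Q.E.D.

\medskip
{\bf Remark 3.1.} Below we cut $V$ or $V'$ by families of
hyperplanes whose central members are general, or general among
those through a point $\sigma(x)$. Off the finite set
$\sigma^{-1}\sigma(x)$ such a cut preserves log canonicity at the
points of $F$, whatever the signs of the coefficients. Indeed, on a
log resolution it suffices to have transversality to the strata
lying over $F$. This depends on the central member only, and holds
by Bertini's theorem.

\subsection{One hyperplane: estimating $\tau$}

Let $E$ be as in Lemma 3.1, realized on a smooth model. At a general
point $e\in E$ take analytic coordinates $(s,u_1,\dots,u_M)$ with
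$E=\{s=0\}$ and $t=s^\tau$. Let $x\in B$ be the image of $e$, and
$z=(z_0,\dots,z_M)$ local coordinates on $V$ at $x$. The determinant
of the matrix
$$
\Phi=\left(s\frac{\partial z}{\partial s},
\frac{\partial z}{\partial u_1},\dots,
\frac{\partial z}{\partial u_M}\right)
$$
is $s^A$ times a unit. Let $A_i$ be the least order along $E$ of an
$i\times i$ minor of $\Phi$. Set
$$
j=\lfloor(M-1)/2\rfloor\geq3,\quad\mbox{so that}\quad C_{j+1}>M+1.
$$

{\bf Lemma 3.3.} {\it If $B=x$ is a point and $q>A-1$, then
$\tau\leq A_{j+1}$.}

{\bf Proof.} Trivialize $X$ near $t=0$. Let $Y=\{\ell=0\}\subset V$
be cut out by a general hyperplane through $\sigma(x)$. It is smooth
near $F$. Set $\Delta=(1-\varepsilon)(F+\frac1n\Sigma)$ for a small
$\varepsilon>0$. By Lemma 3.2(i) and Remark 3.1, the ideal
$J(Y,\Delta|_Y)$ is trivial at all but finitely many points of $Y_0$.
The class $K_Y$ is relatively trivial, so Lemma 2.2 applies with
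${\cal L}=L$ and $\mu=0$. Here $N\leq M+1$ because $l\geq2$.

Let $\mathfrak b=\{h\in\OO_{V,x}\mid\nu_E(h)\geq\tau\}$. This ideal
contains $t$. It contains $J(V,\Delta)$ as well, since
$(1-\varepsilon)(\tau+q)-A>\tau-1$. By the restriction theorem,
$\mathfrak b+(\ell)$ has colength at most $M+1$.

Include $\ell$ in a system of coordinates and make a general linear
change. By semicontinuity, $\mathfrak b+(z_0)$ has colength at most
$M+1$. Besides, the logarithmic order of
$dz_0\wedge\dots\wedge dz_j$ along $E$ is $A_{j+1}$. Set
$\mathfrak q=\mathfrak b\cap\CC\{z_0,\dots,z_j\}$. By (\ref{sub}),
the restriction of $\mathfrak q$ to $\{z_0=0\}$ has colength at most
$M+1<C_{j+1}$. By Lemma 2.1(i) and inversion of adjunction,
$(\CC^{j+1},\mathfrak q)$ is lc. Now (\ref{disc}) gives
$\tau\leq A_{j+1}$. Q.E.D.

\subsection{Two hyperplanes: the colength estimate}

Inversion of adjunction is not available for the pair of Lemma
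3.2(ii). We therefore choose hyperplanes that depend on $s$ and
follow the valuation.

The germ $T_0$ with the coordinates $(s,u)$ maps to $V'$, and a
generator of $\omega_{V'}$ pulls back to
$s^{A-\tau}ds\wedge du_1\wedge\dots\wedge du_M$ times a unit. Take a
general linear form in affine coordinates on $\PP^{M+1}$, and expand
it on $T_0$ as $\sum c_i(u)s^i$. Let $\delta_1$ be the first index
for which $c_i$ is not constant. Moving $e$ to a general nearby
point of $E$, we get $dc_{\delta_1}(e)\neq0$. Subtract from the
linear form the polynomial $\sum_{i\leq\delta_1}c_i(e)s^i$. The
result is the equation $\ell_1$ of a family of hyperplanes, and after
a change of the coordinates $u$ we have $\ell_1=s^{\delta_1}u_M$.

Set $T_1=\{u_M=0\}$. The divisor $\{s=0\}\subset T_1$ is mapped to
the point $x$. This is clear if $B$ is a point, and then
$\delta_1\geq1$. If $B$ is a curve, then $\delta_1=0$ and the central
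hyperplane is general. It meets $B$ in finitely many smooth points
of $F$, one of which is $x$.

Repeat the construction on $T_1$ with a second general linear form.
We obtain $\ell_2$ with $\ell_2|_{T_1}=s^{\delta_2}u_{M-1}$ and
$\delta_2\geq1$. Set
$$
T=\{u_{M-1}=u_M=0\},\qquad Y=\{\ell_1=\ell_2=0\}\subset V',\qquad
\delta=\delta_1+\delta_2.
$$
Thus $\delta\geq1$, and $\delta\geq2$ if $B$ is a point. The fiber
$Y_0$ has isolated singularities, and it is smooth at $x$ if $F$ is.
So near $Y_0$ the local complete intersection $Y$ is normal and
Gorenstein. Taking residues, for the map $\psi\colon T\to Y$ we get
\begin{equation}\label{res}
A(\psi)=A-\tau-\delta+1.
\end{equation}

Choose an integer $\mu\geq\gamma\tau$ and consider the effective
boundary
$$
\Delta=(1-\varepsilon)\Bigl((1-\gamma\tau)Y_0+\frac2n\Sigma|_Y\Bigr)
+\mu Y_0.
$$
By Lemma 3.2(ii) and Remark 3.1, $s^\mu\in J=J(Y,\Delta)$ at all but
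finitely many points of $Y_0$. Over the base $K_Y$ is equivalent to
$L$, so Lemma 2.2 applies with ${\cal L}=3L$. The fibers of $Y$ are
double covers of hypersurfaces in $\PP^{M-1}$, and $l\geq2$. Hence
$(J:s^\mu)+(s)$ has colength at most
$$
N_M=\binom{M+2}3+M\qquad(N_7=91,\ N_8=128,\ N_9=174).
$$
On the other hand, for small $\varepsilon$ the relations
(\ref{disc}), (\ref{hyp}) and (\ref{res}) show that every
$h\in(J:s^\mu)$ satisfies on $T$ the inequality
$$
\ord h>\theta,\qquad\mbox{where }\theta=A-\tau+\delta-2.
$$

Now let $T'\subset T$ be the coordinate subspace with the
coordinates $(s,u_1,\dots,u_k)$, where $k\leq M-2$. Let
$y_1,\dots,y_k$ be analytic functions on $Y$ vanishing at $x$. Set
$$
\mathfrak q=\{h\in\CC\{s,y_1,\dots,y_k\}\mid\ord h|_{T'}>\theta\},
\qquad\bar{\mathfrak q}=\mathfrak q|_{s=0}.
$$
The quotient by $\mathfrak q$ is a subalgebra of the image of
$\OO_{Y,x}$ in $\OO_{T'}/(s^{\theta+1})$. That image is a
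finite-dimensional quotient of $\OO_{Y,x}/(J:s^\mu)$. By (\ref{sub}),
\begin{equation}\label{up}
\mbox{the colength of $\bar{\mathfrak q}$ is at most $N_M$.}
\end{equation}

\subsection{Proof of Lemma 3.1: the non-singular case}

Assume that $F$ is smooth at $x$. Take $T'=T$ and let
$(s,y_1,\dots,y_{M-2})$ be coordinates on $Y$. As $\delta\geq1$, we
have $\ord(s\mathfrak q)>\theta+1\geq A(\psi)$. By (\ref{disc}) and
inversion of adjunction, $(\CC^{M-2},\bar{\mathfrak q})$ is not lc.
By Lemma 2.1(i) the colength of $\bar{\mathfrak q}$ is at least
$C_{M-1}$. But $C_6>N_7$, and $C_M/C_{M-1}>2>N_{M+1}/N_M$ for
$M\geq7$. This contradicts (\ref{up}).

\subsection{Proof of Lemma 3.1: the singular case}

It remains to exclude the case when $B=x$ is a singular point of $F$
and $q>A-1$. Take $k=M-j+1\leq M-2$. Restrict $\Phi$ to $T'$ and
consider the block of its $k$ columns $\partial z/\partial u_i$,
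$i\leq k$. Let $s^{w_1},\dots,s^{w_k}$, where $w_1\leq\dots\leq w_k$,
be the elementary divisors of this block over the local ring of the
divisor $\{s=0\}\subset T'$.

After invertible column operations, the $i$-th column of the block
is divisible by $s^{w_i}$. Expand $\det\Phi$ along the last $k-1$
columns of the block. The complementary minors have size $j+1$, so
that $A\geq A_{j+1}+w_2+\dots+w_k$. By Lemma 3.3 and the inequality
$\delta\geq2$,
$$
w_2+\dots+w_k\leq A-\tau\leq\theta.
$$

Renumber the coordinates so that the minor of the block
corresponding to $z_1,\dots,z_k$ has order $\sum w_i$. Set
$y_i=z_i-z_i(s,0)$. On $T'$ we have $\ord y_i\geq w_1$, because
$y_i$ vanishes for $u=0$ and its $u$-derivatives are divisible by
$s^{w_1}$. For the map $\psi'=(s,y)\colon T'\to\CC^{k+1}$ we get
$$
\ord\bigl(s\cdot(y_1,\dots,y_k)\cdot\mathfrak q\bigr)>1+w_1+\theta
\geq1+\sum w_i=A(\psi').
$$
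By (\ref{disc}) and inversion of adjunction,
$(\CC^k,\mathfrak m\bar{\mathfrak q})$ is not lc.

Apply Lemma 2.1(ii). For $M=7$ we have $k=5$, and the colength is at
least $93>N_7$. For $M=8,9$ we have $k=6$, and it is at least
$297>N_M$. When $M$ grows by 2, the number $k$ grows by 1. Then
$C_{k+1}-C_k=\frac{3k}{k+2}C_k$ at least doubles, whereas
$N_{M+2}<2N_M$. So (\ref{up}) is violated for every $M\geq7$. Q.E.D.
for Lemma 3.1.

\medskip
Proposition 3.1(i), applied to $V=F\times\PP^1$, shows that movable
systems on a smooth double hypersurface $F$ have no maximal
singularities. This proves Corollary 0.1.

\section{Proof of birational rigidity}

We now take the twistedness into account. Set
$\rho=a_W+(1-\frac1m)a_Q\geq0$. From $(L^{M+1})=2(ma_X+a_Q)$ and
$(L^M\cdot F)=2m$ we get
\begin{equation}\label{num}
(-K_V\cdot L^M)=2m(2-\rho),\qquad
(K_V^2\cdot L^{M-1})=2m(4-\kappa-\rho).
\end{equation}

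\subsection{Thresholds of canonical adjunction}

{\bf Proof of Theorem 2.} Restriction to a general fiber shows that
all the thresholds are at most $n$, so we may assume that $n\geq1$.
Since $(Z^h\cdot L^{M-1})\geq0$ and $\kappa\geq2$, the formula
(\ref{num}) gives $\sum\gamma_t\leq2+2b/n$.

Let $\varphi\colon\widetilde V\to V$ be a smooth projective model.
Let $\lambda_t\geq0$ be the least number such that
$\nu_E(\Sigma)/n\leq a(E)+\lambda_t\nu_E(F_t)$ for all
$\varphi$-exceptional divisors $E$ over $F_t$. By Proposition
3.1(ii), $\lambda_t\leq\gamma_t/2-1$ whenever $\lambda_t>0$.
Therefore $\sum\lambda_t\leq b/n$. For the strict transform
$\widetilde\Sigma$ we have
\begin{equation}\label{adj}
K_{\widetilde V}+\frac1n\widetilde\Sigma\sim_{\mathbb Q}
\Bigl(\frac bn-\sum\lambda_t\Bigr)\varphi^*F+\Theta,
\end{equation}
where
$$
\Theta=\sum_t\lambda_t\varphi^*F_t+
\sum_E\Bigl(a(E)-\frac1n\nu_E(\Sigma)\Bigr)E.
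$$
The divisor $\Theta$ is effective by the choice of $\lambda_t$ and
Proposition 3.1(i). Hence $c(\widetilde\Sigma)=n$. Q.E.D.

\medskip
Let $\chi\colon V\dashrightarrow V^\sharp$ be a birational map.
Suppose that $V^\sharp$ is either a non-trivial rationally connected
fiber space, or a terminal ${\mathbb Q}$-factorial Fano variety of
Picard number 1. In the first case take the pull back of a very
ample system on the base, and in the second case a very ample system
$|-n'K_{V^\sharp}|$. Let $\Sigma\subset|-nK_V+bF|$ be its strict
transform.

\medskip
{\bf Proposition 4.1.} {\it If $\kappa\geq2$ and $b\geq0$, then the
second case does not occur, and $\chi$ is fiber-wise.}

{\bf Proof.} In the first case $c_{\rm virt}(\Sigma)=0$. So $n=0$,
and $\Sigma$ is composed from $|F|$.

In the second case let $\widetilde V$ resolve $\chi$, and let $r$ be
its Picard number. The class $K_{\widetilde V}+\widetilde\Sigma/n'$
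contains exactly one effective ${\mathbb Q}$-divisor. Its support
consists of all the $r-1$ divisors exceptional over $V^\sharp$. In
particular, $n'=c(\widetilde\Sigma)=n$. By (\ref{adj}) this divisor
must be $\Theta$. However, for each $t$ with $\lambda_t>0$ some
exceptional divisor over $F_t$ is missing from $\Theta$. So the
number of components of $\Theta$ does not exceed the number $r-2$ of
$\varphi$-exceptional divisors, a contradiction. Q.E.D.

\subsection{Fiber-wise maps}

{\bf Proposition 4.2.} {\it A fiber-wise birational map
$V\dashrightarrow V^\sharp$ between varieties of Sec. 0.1 is an
isomorphism.}

{\bf Proof.} By Proposition 3.1(i) and the Noether--Fano inequality,
the map identifies the generic fibers. Both anticanonical classes
are relatively ample, so it is enough to show that the map is an
isomorphism in codimension 1.

Suppose that over $t=0$ the fiber $F^\sharp$ is exceptional over
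$V$, with the valuation $\nu$ and discrepancy $a\geq1$. Then $F$ is
exceptional over $V^\sharp$, with the valuation $\nu^\sharp$ and
discrepancy $a^\sharp$. The anticanonical sections of $V$ and
$V^\sharp$ near $t=0$ form two lattices in the same vector space.
Choose a basis $x_0,x_1,\dots$ of the first one such that the
$t^{e_i}x_i$ form a basis of the second one, with
$e_0\geq e_1\geq\dots$. Computing the orders of $t^{e_i}x_i$ along
$F^\sharp$ and $F$, we get
$$
\nu(x_i)=a-e_i,\qquad\nu^\sharp(t^{e_i}x_i)=a^\sharp+e_i.
$$
Here the valuations are applied to the local equations on $V$ and
$V^\sharp$, respectively.

The sections $t^{e_0}x_0,t^{e_1}x_1$ define a movable pencil on
$V^\sharp$ with $n=1$. By (\ref{lin}) it has $\gamma_0=0$. So
$e_1\leq0$ by Proposition 3.1(ii), and $\nu(x_i)\geq a$ for all
$i\geq1$. The centre of $\nu$ on $V$ is therefore a point. Local
coordinates at that point can be chosen among the functions
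$x_i/x_0$, the function $t$ and one more function coming from the
double cover. The log discrepancy is at least the sum of their
values. Thus $a+1\geq(M-1)a+2$, which is impossible. Q.E.D.

\subsection{Checking the $K$-condition}

Let us prove part (iii) of Theorem 1. If $\kappa\leq1$, then $-K_V$
is ample and the $K$-condition fails. This accounts for four of the
six types.

Let $\kappa\geq2$ and let $\Sigma\subset|-nK_V+bF|$ be movable. Its
self-intersection is effective. So is its intersection with the
divisor $P=\{x_{M+1}=0\}\sim L-a_{M+1}F$. Multiplying by $L^{M-1}$
and using (\ref{num}), we get
$$
2b\geq n(\kappa+\rho-4),\qquad b\geq n(a_{M+1}+\rho-2).
$$
Thus $b\geq0$, unless $V$ is of one of the following types.

{\it Type $((1,1,1),(0,0))$.} Here $-K_V=L-F$, and the base set of
$|-K_V|$ has codimension 3 by (\ref{lin}). So
$0\leq(Z\cdot(-K_V)\cdot L^{M-2})=4mnb$, and the $K$-condition holds.

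{\it Type $((1,1),(1,0))$.} Here $|-K_V|=|L-F|$ is a pencil. Its
base cycle $\Xi$ is horizontal by (\ref{lin}). On a smooth fiber
$\Xi$ has degree $2m$, which by the Lefschetz theorem for $F^*$
divides the degree of any subvariety of codimension two. So $\Xi$ is
irreducible and reduced. Write $Z=c\,\Xi+Z'$, where $Z'$ does not
contain $\Xi$ and $c\leq n^2$. Then
$$
0\leq(Z'\cdot(-K_V)\cdot L^{M-2})=(n^2-c)(2-2m)+4mnb,
$$
and the $K$-condition holds.

{\it Type $((0),(1,1))$.} Here $Q=\{t_0f_0+t_1f_1=0\}$. The divisor
$\{f_0=f_1=0\}$ is swept out by horizontal curves on which $K_V$ is
trivial. Hence $b\geq0$.

{\it Type $((1,1),(0,0))$.} The pencil $|-K_V-F|$ is movable, so the
$K$-condition fails.

{\it Type $((1),(1,0))$.} Here $-K_V=L$ is nef and big. The divisor
$P\sim L-F$ is prime, and $(L^M\cdot P)=2$. For $c\gg0$ the stable
base locus of $cL-F$ lies in $P$. By Nakamaye's theorem
[9, Sec. 10.3] it also lies in the null locus of $L$, which does not
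contain $P$. So a multiple of $cL-F$ is movable, and the
$K$-condition fails.

{\it Type $((0),(2,0))$.} Here
$Q=\{t_0^2f_0+t_0t_1f_1+t_1^2f_2=0\}$ and $-K_V=L$. The non-empty set
$\Xi=\{f_0=f_1=f_2=0\}\subset V$ is swept out by horizontal
$K_V$-trivial curves. If it contains a divisor, the $K$-condition
holds. Otherwise, as in [12, Sec. 3.1], exchanging the two roots of
the quadratic equation defines an involution $\iota$ of
$V\setminus\Xi$. It is an isomorphism in codimension 1, with
$\iota^*L=L$ and $\iota^*F=mL-F$. In this case the $K$-condition
fails.

\subsection{End of the proof of Theorem 1}

Assume the $K$-condition. Then $\kappa\geq2$ and all movable systems
have $b\geq0$. Theorem 2 and Propositions 4.1 and 4.2 give one
implication in (i), and all of (ii) except for finiteness. The group
$\Aut V$ preserves an ample class, so it is linear algebraic. If it
were infinite, it would contain ${\mathbb G}_a$ or ${\mathbb G}_m$.
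Then $V$ would be birational to a fibration into rational curves,
which has been excluded.

In the situation of (iv) the involution $\iota$ preserves both
thresholds and changes the sign of $b$. So the same arguments apply
after composing with $\iota$, if necessary. They give superrigidity
and the two structures $\pi$ and $\pi\circ\iota$. They also show that
$\Aut V$ is finite, and that for each $\chi\in\Bir V$ one of the maps
$\chi$, $\chi\circ\iota$ is biregular. The involution $\iota$ itself
is not biregular, since $mL-F$ is negative on the curves sweeping
out $\Xi$. This proves (iv).

Finally, assume that the $K$-condition fails. By Sec. 4.3,
$\kappa\leq2$, so that $-K_V$ is nef and big. By [1], $V$ is a Mori
dream space. Run the two-ray game, starting with the extremal ray
that is not contracted by $\pi$. As $-K_V$ is nef, the small steps
are flops or flips, and the models remain terminal and
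${\mathbb Q}$-factorial. The game ends on the second boundary ray of
the movable cone, with a contraction which is divisorial or of fiber
type. It is $K$-negative, since $-K_V$ is interior to that cone. We
obtain either a Fano variety of Picard number 1, or a Mori fiber
space defined by a class not proportional to $F$. In both cases the
birational map is not fiber-wise. Q.E.D. for Theorem 1.

\section*{References}
{\small
\begin{enumerate}
\item Birkar C., Cascini P., Hacon C. and McKernan J., Existence of
minimal models for varieties of log general type. J. Amer. Math.
Soc. {\bf 23} (2010).
\item Cheltsov I. and Park J., Log canonical thresholds and
generalized Eckardt points. arXiv:math/0003121.
\item Corti A., Singularities of linear systems and 3-fold
birational geometry, in ``Explicit Birational Geometry of 3-folds'',
Cambridge University Press, 2000.
\item de Fernex T., Ein L. and Musta\c t\u a M., Multiplicities and
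log canonical threshold. J. Algebraic Geom. {\bf 13} (2004).
\item Eckl T. and Pukhlikov A.V., Effective birational rigidity of
Fano double hypersurfaces. arXiv:1812.10980.
\item Fulton W., Intersection Theory. Springer-Verlag, 1984.
\item Grinenko M.M., Birational properties of pencils of del Pezzo
surfaces of degrees 1 and 2. Sbornik: Mathematics {\bf 191} (2000).
\item Howald J., Multiplier ideals of monomial ideals. Trans. Amer.
Math. Soc. {\bf 353} (2001).
\item Lazarsfeld R., Positivity in Algebraic Geometry I, II.
Springer-Verlag, 2004.
\item Pukhlikov A.V., Birationally rigid Fano hypersurfaces.
Izvestiya: Mathematics {\bf 66} (2002).
\item Pukhlikov A.V., Birationally rigid varieties with a pencil of
Fano double covers. I. arXiv:math/0310270.
\item Pukhlikov A.V., Birationally rigid varieties with a pencil of
Fano double covers. II. Sbornik: Mathematics {\bf 195} (2004).
\item Pukhlikov A.V., Birationally rigid varieties with a pencil of
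Fano double covers. III. arXiv:math/0510168.
\item Pukhlikov A.V., Birational geometry of Fano double covers.
arXiv:0712.0078.
\item Pukhlikov A.V., Birationally rigid Fano-Mori fibre spaces.
arXiv:2305.16219.
\item Suzuki F., Birational rigidity of complete intersections.
arXiv:1507.00285.
\item Zhuang Z., Birational superrigidity and K-stability of Fano
complete intersections of index one (with an appendix written
jointly with C. Stibitz). arXiv:1802.08389.
\end{enumerate}}

\end{document}
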